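\documentstyle[aps]{revtex}
\begin{document}
\draft

\title{An Antiferromagnetic Metal in the Unrestricted Hartree-Fock Theory
of the 2 Dimensional $U-t-t'$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the Hartree-Fock ground states of the half-filled $U-t-t'$ model on
the square lattice, minimizing over all Slater determinants. For
$t'/t\to0$ we prove that an antiferromagnetic metallic regime separates the
paramagnet from the N\'eel insulator. Its width is
$U_{c_2}-U_{c_1}=8\pi^2t\,[\ln L+O(1)]/L^3$, where $L=\ln|t/t'|$. In terms of
the gap parameter $\Delta(U)$ of the $t'=0$ model, staggered moments cover a
fraction $1-8\sqrt2\,|t'|/(L\Delta)$ of the lattice once this number is
positive. The density of states at the Fermi level, resolved on a scale much
finer than $\Delta$, stays finite for $\Delta<(8-4\sqrt2)|t'|$. This extends
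beyond the band overlap condition $\Delta<2|t'|$.
\end{abstract}

\pacs{PACS numbers: 71.30.+h, 75.10.Lp, 75.50.Ee}

The idea that antiferromagnetic (AF) order can turn a half-filled band into an
insulator goes back to Slater.\cite{slater} For the Hubbard model with nearest
neighbor hopping, Bach, Lieb and Solovej proved that the N\'eel state has the
lowest energy of all Hartree-Fock (HF) states.\cite{bls} A proof of N\'eel
order in the exact ground state at strong coupling has recently been
announced.\cite{mishra} With a diagonal hopping $t'$, a finite coupling is
needed for order,\cite{lin} and magnetism and the gap need not appear
together. Duffy and Moreo obtained Monte Carlo indications of an intermediate
AF metal on $8\times8$ clusters at $t'/t=-0.2$, although their mean-field
calculation required a third hopping amplitude to stabilize it.\cite{dm} Later
calculations with a uniform N\'eel Ansatz found such a metal for $|t'/t|$
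below about 0.1, as well as a logarithmic dependence of the critical coupling
on $t'$.\cite{uniform,igoshev} Spirals and unrestricted HF states have been
explored numerically,\cite{spiral} while methods that include correlations
disagree about the transition region.\cite{correlated} The choice of Ansatz
matters, because uniform states of this model are often beaten by
mixtures.\cite{wallin} For the doped $t'=0$ model, Charlier, Langmann and
Lenells established this by a rigorous comparison of three families of uniform
states.\cite{cll}

The purpose of this paper is to establish the intermediate regime at small
$t'$ within HF theory, with no Ansatz and no additional hopping. The
competitors include stripes, spirals, non-coplanar textures and aperiodic
states. We will locate the onset of magnetism by matching upper and lower
bounds on the energy. We will then detect the metal through an inequality that
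bounds the density of states from below by the diagonal kinetic energy. To our
knowledge, the global HF minimizers in this regime had not been controlled
before.

The Hamiltonian is
$$
H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+h.c.)
-t'\sum_{\langle\langle xy\rangle\rangle,\sigma}
(c^\dagger_{x\sigma}c_{y\sigma}+h.c.)
+U\sum_x(n_{x\uparrow}-1/2)(n_{x\downarrow}-1/2),
\eqno(1)
$$
with $N$ electrons on a periodic square lattice of even side and $N$ sites. We
set $t=1$ and take $t'<0$, the other sign being related by a particle-hole
transformation. Let $T$ and $T'$ be the two hopping matrices, $A=4|t'|$,
$W=T'+A$ and $Q=(\pi,\pi)$. With $k_\pm=(k_x\pm k_y)/2$ and
$c_\pm=\cos k_\pm$, the eigenvalues of $T$ and $W$ are
$$
\epsilon_k=-4c_+c_-=-\epsilon_{k+Q},\qquad W_k=A(c_+^2+c_-^2)=W_{k+Q}.
\eqno(2)
$$
Both vanish at the saddle points $(\pi,0)$ and $(0,\pi)$. Below,
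$\langle\cdots\rangle$ is a Brillouin zone average, $z_+=\max(z,0)$, and
$\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert-Schmidt norms.

A Slater determinant is specified by a one-particle projector $\gamma$ of rank
$N$. We write its on-site block as $(n_x+m_x\cdot\sigma)/2$ and define
$\Phi_x=-Um_x/2$, $V_x=\Phi_x\cdot\sigma$ and $u_x=U(n_x-1)/2$. By Wick's
theorem the energy is
$$
{\cal E}(\gamma)={\rm Tr}(T+T')\gamma+{U\over4}\sum_x[(n_x-1)^2-|m_x|^2]
={\rm Tr}(T+T'+V)\gamma+{1\over U}\sum_x(|\Phi_x|^2+u_x^2).
\eqno(3)
$$
A ``ground state'' will mean any global minimizer of Eq.(3), and $Ne_0$ will be
its energy. For a repulsive interaction the minimum is unchanged if all
matrices $0\le\gamma\le1$ of trace $N$ are admitted.\cite{lieb} Hence a ground
state fills the $N$ lowest levels of
$$
h=T+W+V+u.
\eqno(4)
$$
Let $\mu_F$ be any energy between the last filled and the first empty level,
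and let ${\cal N}(w)$ be the number of levels within $w$ of $\mu_F$.

It is convenient to trade $U$ for the parameter $\Delta$ of the uniform N\'eel
insulator. This parameter and the corresponding energy per site do not depend
on $t'$:
$$
{1\over U}=\Big\langle{1\over2E_k}\Big\rangle,\qquad
E_k=\sqrt{\epsilon_k^2+\Delta^2},\qquad
e_{AF}={\Delta^2\over U}-\langle E_k\rangle.
\eqno(5)
$$
$\Delta$ increases with $U$, and $\Delta=[32+o(1)]e^{-2\pi/\sqrt U}$ at weak
coupling.\cite{gap} We also define
$$
L=\ln{1\over|t'|},\qquad\Delta_1={8\sqrt2\,|t'|\over L},\qquad
\Delta_2=(8-4\sqrt2)|t'|\approx2.34|t'|.
\eqno(6)
$$
The limit $N\to\infty$ is always taken first, so that momentum sums become
integrals, and $o(1)$ refers to the subsequent limit $t'\to0$. The positive
constants $c$ and $C$ do not depend on $t'$, $U$, $N$ or the ground state. We
will prove that for fixed $\delta>0$ and small $|t'|$, every ground state has
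the following properties.

(A) {\it Let $\delta|t'|/L\le\Delta\le10|t'|$ and $f=(1-\Delta_1/\Delta)_+$.
Then $|\Phi_x|=[1+o(1)]\Delta$ on a fraction $f+o(1)$ of the sites, and
$|\Phi_x|=o(\Delta)$ on a fraction $1-f+o(1)$. The moments are staggered:}
$$
{1\over N}\sum_x e^{iQ\cdot r}\,\Phi_x\cdot\Phi_{x+r}=[f+o(1)]\Delta^2
\qquad{\rm for}\quad|r|\le|t'|^{-1+\delta}.
\eqno(7)
$$

(B) {\it Let $\delta|t'|/L\le\Delta\le(1-\delta)\Delta_2$. Then}
$$
{\cal N}(w)\ge c\,wN\qquad{\rm for}\quad C\Delta L^{-1/3}\le w\le\Delta.
\eqno(8)
$$
{\it If $\Delta_1\ll\Delta\ll|t'|$ and $w/\Delta$ is fixed, the part of this
spectral weight that lies on the magnetic sites obeys the same bound.}

(C) {\it Let $\Delta\ge10|t'|$, with no upper limit on $U$. Then the ground
state is exactly the uniform N\'eel insulator, up to a global spin rotation.}

Eq.(8) is the sense in which we use the word ``metal''. Let $U_{c_1}$ be the
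coupling at which $\Delta=\Delta_1$, and $U_{c_2}$ the smallest coupling beyond
which the N\'eel insulator is always the ground state. At $U_{c_2}$ we will
have $[1-o(1)]\Delta_2\le\Delta\le10|t'|$. Therefore
$$
{2\pi\over\sqrt{U_{c_1}}}=L+\ln L+\ln(2\sqrt2)+o(1),\qquad
{2\pi\over\sqrt{U_{c_2}}}=L+O(1),\qquad
U_{c_2}-U_{c_1}={8\pi^2\over L^3}[\ln L+O(1)].
\eqno(9)
$$
Magnetism and metallicity coexist in all but a vanishing fraction of this
window. Until we come to (C) we assume $\delta|t'|/L\le\Delta\le10|t'|$, so
that $U=O(L^{-2})$ and $\ln(1/\Delta)=L+O(\ln L)$.

We begin with the uniform spin density wave states, which supply the upper
bounds on the energy. The density of states per spin of $\epsilon_k+W_k$ is
the standard elliptic integral
$$
\rho(z)={{\bf K}\big(\sqrt{1-z^2/(16v)}\,\big)\over2\pi^2\sqrt v}
={1+O(t')\over2\pi^2}\Big[\ln{1\over|z|}+O(1)\Big],\qquad v=1-t'(z+4t').
\eqno(10)
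$$
At energies of order $\Delta$ it equals $[1+o(1)]\rho_*$, where
$\rho_*=L/(2\pi^2)$. If this band is filled up to $z=0$, Eq.(2) shows that
$1-n$ is the fraction of momenta with $|\epsilon_k|<W_k$. To leading order
these form the two regions $|c_\pm|<A|c_\mp|/4$, each of weight $A/\pi^2$.
Thus the half-filled paramagnet has chemical potential
$$
\mu_0=[1+o(1)]\,{2A/\pi^2\over2\rho_*}=[1+o(1)]\,{8|t'|\over L}.
\eqno(11)
$$
Now add a staggered field of size $\phi$ to $T+W$ and fill the levels
$W_k\pm\sqrt{\epsilon_k^2+\phi^2}$ up to $\mu$. Since
$-U|m|^2/4\le\Phi\cdot m+|\Phi|^2/U$ for any vector $\Phi$, the energy per site
is at most $g(\phi,\mu)+(A-\mu)(1-n)+U(1-n)^2/4$, where
$$
g(\phi,\mu)={\phi^2\over U}
-\Big\langle\max\Big(\sqrt{\epsilon_k^2+\phi^2},\,|W_k-\mu|\Big)\Big\rangle.
\eqno(12)
$$
For $\phi$ and $\mu$ of order $\Delta$,
$$
g(\phi,\mu)=g(0,\mu_0)+\rho_*[\omega(\phi,\mu)-(\mu-\mu_0)^2]+o(L\Delta^2),
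\eqno(13)
$$
$$
\omega(\phi,\mu)=\phi^2\Big(\ln{\phi\over\Delta}-{1\over2}\Big)+\mu^2
-\int_{-\infty}^{\infty}d\epsilon\,\Big(|\mu|-\sqrt{\epsilon^2+\phi^2}\Big)_+.
\eqno(14)
$$
Indeed, $g(0,\mu)=-\langle|\epsilon_k+W_k-\mu|\rangle$ has its maximum at
$\mu_0$ and second derivative $-2\rho$. By Eq.(5), the combination
$\phi^2/U-\langle\sqrt{\epsilon_k^2+\phi^2}-|\epsilon_k|\rangle$ gives the
first term of $\omega$. What remains is the average of
$(|W_k-\mu|-|\epsilon_k|)_+-(|W_k-\mu|-\sqrt{\epsilon_k^2+\phi^2})_+$. Where
both $|c_\pm|\le1/L$ we have $W_k=o(\Delta)$, and this region gives the other
two terms. Elsewhere the density of states is $O(\ln L)$, while the integrand
is at most $\sqrt{\epsilon_k^2+\phi^2}-|\epsilon_k|$ and vanishes for
$|\epsilon_k|>CL\Delta$. That region contributes only $O(\Delta^2\ln^2L)$.

Eq.(14) is the function familiar from superconductors in a Zeeman
field,\cite{clogston} and it is known to produce phase separation in doped
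spin density waves.\cite{cll,rakhmanov} Its derivative with respect to
$\phi^2$ is $\ln(\phi/\Delta)$ for $\phi>|\mu|$, and
$\ln[(|\mu|+\sqrt{\mu^2-\phi^2})/\Delta]$ for $\phi<|\mu|$. In the latter
range $\omega$ is therefore concave in $\phi^2$. Also, $\omega(0,\mu)=0$, and
$\omega(\Delta,\mu)=\mu^2-\Delta^2/2$ for $|\mu|\le\Delta$. It follows that at
$\mu_*=\Delta/\sqrt2$ the function $\omega$ vanishes for $\phi=0$ and
$\phi=\Delta$ and is positive otherwise. For $\phi>0$ it is strictly
increasing in $\mu>0$.

Suppose that $\mu_*>\mu_0$. At $\mu=\mu_*$ the state $\phi=0$ has $n>1$. The
state $\phi=\Delta$ has an empty upper band and $0\le1-n\le C|t'|$. We restrict
the two density matrices to complementary macroscopic strips, with widths
chosen to give half-filling. The interfaces cost $o(N)$, and the terms linear
in $1-n$ cancel. The quadratic terms are $O(\Delta^2)$ in the paramagnet and
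$O(t'^2/L^2)$ in the antiferromagnet. If $\mu_*\le\mu_0$ we use the
half-filled paramagnet instead. In both cases
$$
e_0\le g(0,\mu_0)-\rho_*(\mu_*-\mu_0)_+^2+o(L\Delta^2).
\eqno(15)
$$
We also obtain
$$
e_0\le g(\Delta,\mu_*)+o(t'^2)
=e_{AF}-\langle(W_k-\mu_*-E_k)_+\rangle+o(t'^2).
\eqno(16)
$$
For $\Delta\le|t'|L^{-3/4}$ this follows from Eqs.(13) and (15), because
$L\Delta^2=o(t'^2)$. For larger $\Delta$ the paramagnetic strip has
$n-1\ge cL\Delta$. It then occupies a fraction $O(|t'|/(L\Delta))$ of the
lattice, and its excess energy $o(L\Delta^2)$ contributes $o(t'^2)$.

At $k=(\pi/2,\pi/2)$ we have $W_k-\mu_*-E_k=A(1-\Delta/\Delta_2)$. If
$\Delta\le(1-\delta)\Delta_2$, this quantity exceeds $c|t'|$ on a region of
area $c|t'|$, and hence
$$
e_0\le e_{AF}-c\,t'^2.
\eqno(17)
$$
The insulator thus fails before its bands overlap. Because $\rho_*$ is large,
a small paramagnetic volume can absorb electrons at the energy
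$\Delta/\sqrt2$, which lies below the bottom of the upper band.

Trial states alone do not reveal the nature of the minimizer. To go further we
first show that self-consistency makes its fields small and slowly modulated.
We will use the fact that, for Hermitian $\xi$ and $B$ with $\|B\|\le CM$,
$$
[(\xi+B)^2+M^2]^{-1}\le C'(\xi^2+M^2)^{-1},
\eqno(18)
$$
which follows from $\xi^2\le2(\xi+B)^2+2B^2$. Let $\bar u$ be the midpoint of
the range of $u_x$, and take a small
$M\ge M_0=\max(\|V\|,\|u-\bar u\|)$. Write $h-\mu_F=\xi+B$, where
$B=V+u-\bar u$ and $\xi$ is translation invariant. Consider the smoothed sign
function
$$
s(z)={z\over\sqrt{z^2+M^2}}={2\over\pi}\int_0^\infty d\tau\,
{\rm Re}\,{1\over z-iy},\qquad y=\sqrt{M^2+\tau^2}.
$$
Eq.(10) gives $\langle(\xi_k^2+y^2)^{-1}\rangle\le C\ln(1/M)/y$. Since
$1-|s(z)|\le M^2/(z^2+M^2)$, Eq.(18) shows that replacing $1-2\gamma$ by
$s(\xi+B)$ changes each on-site block by $O(M\ln(1/M))$. Next expand
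$G=(\xi+B-iy)^{-1}$ as $G_0-G_0BG_0+G_0BGBG_0$. The on-site blocks of the last
term are bounded by $4M^2y^{-1}\langle(\xi_k^2+y^2)^{-1}\rangle$, whose
integral over $\tau$ is again $O(M\ln(1/M))$. Therefore, at every site,
$$
\Phi=U\chi*\Phi+O(UM\ln(1/M)),\qquad
u={\rm const}-U\chi*(u-\bar u)+O(UM\ln(1/M)),
\eqno(19)
$$
where $*$ denotes convolution and
$\chi(x)=-\pi^{-1}\int_0^\infty d\tau\,{\rm Re}[G_0(x)G_0(-x)]$. A Fourier
transform and the Schwarz inequality give
$$
\chi_q=\Big\langle{s(\xi_k)-s(\xi_{k+q})\over2(\xi_k-\xi_{k+q})}\Big\rangle\ge0,
\qquad
\sum_x|\chi(x)|\le\bar\chi\equiv
\Big\langle{1\over2\sqrt{\xi_k^2+M^2}}\Big\rangle.
\eqno(20)
$$
For $M\ge\Delta$, Eq.(10) yields $\bar\chi\le\ln^2(1/M)/(4\pi^2)+CL$, whatever
the value of $\mu_F$. On the other hand,
$1/U=\ln^2(1/\Delta)/(4\pi^2)+O(L)$. If $M_0>\Delta$, we choose
$M=M_0\le U/2$ and maximize Eq.(19) over the sites. This gives
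$1/U\le\bar\chi+CL$, and so $\ln(M_0/\Delta)\le C$. As $u$ has zero mean, we
conclude that
$$
\|V\|+\|u\|\le C\Delta,\qquad|\mu_F|\le C|t'|.
\eqno(21)
$$
The second bound holds because the two middle eigenvalues of $T$ are zero.

Now fix $M=C\Delta\ge M_0$, so that $U\bar\chi\le1+C/L$ and the errors in
Eq.(19) are $O(\Delta/L)$. Fix also $0<\eta\le1/8$. We claim that
$\bar\chi-\chi_q\ge cL^2$ when $|q-Q|\ge\Delta^{1-\eta}$. After $\bar\chi$ is
symmetrized in $k$ and $k+q$, the integrand of $\bar\chi-\chi_q$ is
nonnegative, since $2|G_0(k)G_0(k+q)|\le|G_0(k)|^2+|G_0(k+q)|^2$. It suffices
to find one region of $k$ that contributes $cL^2$.

Let $d(q)$ be the distance from $q$ to $\{0,Q\}$. If
$d(q)\ge\Delta^{1-\eta}$, then one of $q_\pm$, say $q_+$, is at least $d(q)/2$
away from the multiples of $\pi$. We use the region
$$
\Delta^{1-\eta/2}\le|c_+|\le\Delta^{1-3\eta/4},\qquad
|c_-|\ge\Delta^{\eta/8},\qquad|\cos(k_-+q_-)|\ge\Delta^{\eta/8}.
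\eqno(22)
$$
There $|\epsilon_k|\ge\Delta^{1-3\eta/8}$ and
$|\epsilon_{k+q}|\ge c\Delta^{-\eta/8}|\epsilon_k|$. If instead
$|q|<\Delta^{1-\eta}$, we use the region $|\epsilon_k|\ge\Delta^{1/2}$, where
$s'\le CM^2/|\epsilon_k|^3$ between $\xi_k$ and $\xi_{k+q}$. In either region
the integrand exceeds $1/(8|\epsilon_k|)$, whose integral is at least
$c\eta^2\ln^2(1/\Delta)$. This proves the claim. Solving Eq.(19) for the
unitary Fourier transforms of $\Phi$ and $u$, we find
$$
\sum_{|q-Q|\ge\Delta^{1-\eta}}|\Phi_q|^2+\sum_xu_x^2\le CN\Delta^2/L^2.
\eqno(23)
$$

We are now able to show that no texture improves on Eq.(15). Let $\mu$ be any
number of order $\Delta$, and from here on let $\xi=T+W-\mu$. Eq.(3) and
${\rm Tr}\,\gamma=N$ imply
$$
Ne_0\ge{1\over U}\sum_x|\Phi_x|^2-{1\over2}{\rm Tr}|\xi+V|.
\eqno(24)
$$
Take $\Lambda$ to be a large fixed multiple of $\Delta$, and split
$|z|=\alpha(z)-\beta(z)$ with $\beta(z)=(\Lambda-|z|)_+^2/(2\Lambda)$. As a
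function of $z^2$, $\alpha$ is concave, with derivative
$1/[2\max(|z|,\Lambda)]$. Klein's inequality states that
${\rm Tr}[F(P')-F(P)]\le{\rm Tr}\,F'(P)(P'-P)$ for concave $F$ and Hermitian
$P$, $P'$. We apply it with $P=\xi^2$ and $P'=(\xi+V)^2$. The terms linear in
$V$ have zero spin trace. Moreover, by Eqs.(5) and (10),
$1/U-\langle1/[2\max(|\xi_k|,\Lambda)]\rangle
=\rho_*[\ln(2\Lambda/\Delta)-1]+o(L)$. Hence
$$
Ne_0\ge Ng(0,\mu)+\rho_*\Big(\ln{2\Lambda\over\Delta}-1\Big)\sum_x|\Phi_x|^2
+{1\over2}{\rm Tr}[\beta(\xi+V)-\beta(\xi)]-o(NL\Delta^2).
\eqno(25)
$$

Since $\beta\ge0$, we can bound ${\rm Tr}\,\beta(\xi+V)$ from below using only
the slow electrons near the saddle points. Divide the lattice into squares of
even side $R\approx\Delta^{2\eta-1}$. In each square replace
$e^{iQ\cdot x}\Phi_x$ by its average, and call the resulting field $\Phi'$.
Eq.(23) and the Poincar\'e inequality give
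$\sum_x|\Phi_x-\Phi'_x|^2=o(N\Delta^2)$. In each square take the periodic
eigenfunctions of $T+\Phi'\cdot\sigma-\mu$ whose momenta $k$ and $k+Q$ lie
within $\Delta^{3\eta}$ of the saddle points. Their energies are
$\lambda=\pm\sqrt{\epsilon_k^2+|\Phi'|^2}-\mu$, and we keep those with
$|\lambda|\le\Lambda$. Multiply them by a smooth cutoff between 0 and 1, which
vanishes near the boundary and equals 1 on a fraction $1-\eta$ of the square.

The resulting $O(NL\Delta)$ wave packets satisfy
$\sum|\psi\rangle\langle\psi|\le1$, $\|\psi\|^2\ge1-2\eta$ and
$|\psi(x)|^2\le2/R^2$. On average over the packets,
$\|(\xi+V-\lambda)\psi\|=o(\Delta)$. To see this, note that the cutoff
contributes $O(|\nabla\epsilon_k|/R+R^{-2})=O(\Delta^{1+\eta})$, that $W$
contributes $O(|t'|\Delta^{6\eta}+|t'|/R)$, and that $\Phi-\Phi'$ contributes
$o(\Delta)$ in the mean square sense. Since $|\beta'|\le1$,
$$
\langle\psi|\beta(\xi+V)|\psi\rangle\ge\beta(\lambda)\|\psi\|^2
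-\|(\xi+V-\lambda)\psi\|.
$$
The selected momenta have density of states
$(2\pi^2)^{-1}\ln(\Delta^{6\eta}/|\epsilon|)+O(1)$, which is
$[1-6\eta+o(1)]\rho_*$ at the relevant energies. Their discreteness is
harmless, because $\epsilon_k$ changes by $o(\Delta)$ between neighboring
momenta. Summing over the packets and then letting $\eta\to0$, we get
$$
{1\over2}{\rm Tr}\,\beta(\xi+V)\ge\rho_*\sum_xI(|\Phi_x|)-o(NL\Delta^2),\qquad
I(\phi)=\sum_\pm\int_0^\infty d\epsilon\,
\beta\Big(\sqrt{\epsilon^2+\phi^2}\pm\mu\Big).
\eqno(26)
$$
For $V=0$ this is an equality, by Eq.(10).

As $\Lambda/\Delta\to\infty$, the combination
$\phi^2[\ln(2\Lambda/\Delta)-1]+I(\phi)-I(0)$ tends to $\omega(\phi,\mu)$,
uniformly for $\phi\le C\Delta$. For $\mu=0$ this follows from
$dI/d\phi^2=\sqrt{1-\phi^2/\Lambda^2}-{\rm arccosh}(\Lambda/\phi)$. For
$\mu\ne0$ and $z\ge0$, the difference
$[\beta(z+\mu)+\beta(z-\mu)]/2-\beta(z)$ equals $-(|\mu|-z)_+$ plus a
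remainder. The remainder is the constant $\mu^2/(2\Lambda)$ up to
$z=\Lambda-|\mu|$ and falls to zero at $z=\Lambda+|\mu|$, so it changes
$I(\phi)-I(0)$ by $O(\Delta^3/\Lambda)$. We have thus shown that, for every
fixed $\mu/\Delta$,
$$
e_0\ge g(0,\mu_0)+\rho_*\Big[{1\over N}\sum_x\omega(|\Phi_x|,\mu)
-(\mu-\mu_0)^2\Big]-o(L\Delta^2).
\eqno(27)
$$

Property (A) follows by comparing Eqs.(15) and (27). By Eq.(21) it is enough
to consider sequences along which $\mu_0/\Delta$ and the distribution of
$|\Phi_x|/\Delta$ converge. If $\mu_0>\mu_*$ in the limit, the choice
$\mu=\mu_0$ forces the distribution to be concentrated at 0. Otherwise the
choice $\mu=\mu_*$ concentrates it on $\{0,1\}$. Calling $f$ the weight at 1,
we then have, for all $|\mu|<\Delta$,
$$
f(\mu^2-\mu_*^2)-(\mu-\mu_0)^2\le-(\mu_*-\mu_0)^2.
$$
Equality holds at $\mu=\mu_*$, so the derivative of the left side vanishes
there. This gives $f=1-\mu_0/\mu_*$, which is $1-\Delta_1/\Delta$ by Eq.(11).
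Eq.(7) follows from Eq.(23) with $\eta<\delta$.

Let us turn to the density of states. Although the ground state may have no
Bloch bands, we will show that for $0<w\le\Delta$
$$
{|{\rm Tr}\,T'\gamma|\over Nt'^2}\le
C\Big[{{\cal N}(2w)\over wN}+{\Delta^3\over w^3L}\Big].
\eqno(28)
$$
The quantity ${\cal E}(\gamma)-{\rm Tr}\,T'\gamma$ is an energy of the $t'=0$
model, and so it is at least $Ne_{AF}$ [see Ref.\cite{bls} or Eq.(32) below].
Eq.(17) then gives $|{\rm Tr}\,T'\gamma|\ge cNt'^2$, and Eq.(28) implies
Eq.(8). The idea behind Eq.(28) is that a state gains diagonal kinetic energy
only if its occupation varies along the line $\epsilon_k=0$. Such a variation
requires levels that cross $\mu_F$.

Put $\mu=\mu_F$, $B=V+u$ and $\ell=\Delta^{3/4}$. For each lattice momentum
$\theta$, define a cell by $|k_\pm-\theta_\pm|\le\ell$ modulo $\pi$. It is
invariant under $k\to k+Q$ and contains some number $N_c$ of momenta. Let
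$\Pi_\theta$ project on the cell, so that $\sum_\theta\Pi_\theta=N_c$, and let
$h_\theta$ be $\Pi_\theta(\xi+B)\Pi_\theta$ restricted to the cell. Choose a
smooth decreasing function $F$, equal to 1 below $-w$ and to 0 above $w$, with
$|F'|\le C/w$. In terms of the eigenvalues $\lambda$ and eigenvectors $\psi$
of $h_\theta$, define
$$
p(\theta)={1\over N_c}\sum_\psi\Big[F(\lambda)-{1\over2}\Big],\qquad
\nu(\theta)={1\over N_c}\sum_{|\lambda|\le w}1,\qquad
r(\theta)={1\over N_c}\sum_\psi
{\|(1-\Pi_\theta)B\psi\|^2\over\max(\lambda^2,w^2)}.
$$
These measure the occupation of the cell, its levels near $\mu_F$, and the
scattering out of it.

The scattering is weak. We have
$1/\max(\lambda^2,w^2)\le2(\Delta/w)^2/(\lambda^2+\Delta^2)$, and Eq.(18)
applies inside each cell. Let $\zeta_q$ be the fraction of the cells
containing $k$ that do not contain $k+q$. It is $O(\Delta^{1/8})$ for
$d(q)\le\Delta^{7/8}$. Using Eqs.(21) and (23) with $\eta=1/8$, and averaging
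over $\theta$, we find
$$
\langle r\rangle\le{C\Delta^2\over w^2}
\Big\langle{1\over\xi_k^2+\Delta^2}\Big\rangle
{1\over N}\sum_q\zeta_q(|\Phi_q|^2+|u_q|^2)\le{C\Delta^3\over w^2L}.
\eqno(29)
$$
Now $(h-\mu_F-\lambda)\psi=(1-\Pi_\theta)B\psi$. By the spectral theorem, the
term of the sum defining $r$ that belongs to $\psi$ bounds $\|\gamma\psi\|^2$
if $\lambda>w$, and bounds $\|(1-\gamma)\psi\|^2$ if $\lambda<-w$. If
$|\lambda|\le w$ it bounds $\|(1-P)\psi\|^2$, where $P$ now projects on the
levels of $h$ within $2w$ of $\mu_F$. Therefore
$$
\Big|{1\over N_c}{\rm Tr}\,\Pi_\theta\Big(\gamma-{1\over2}\Big)-p\Big|
\le\nu+r,\qquad
\nu\le{1\over N_c}{\rm Tr}\,\Pi_\theta P+r.
\eqno(30)
$$
In particular $\langle\nu\rangle\le{\cal N}(2w)/N+\langle r\rangle$.

Next we slide the cell through the zone. Multiplication by
$e^{i\theta\cdot x}$ commutes with $B$. Hence $h_\theta$ is equivalent to an
operator on the fixed cell $\theta=0$, with a fixed potential and kinetic
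energy $\xi_{k+\theta}$. This defines $h_\theta$ for continuous $\theta$.
Eigenvectors with $|\lambda|\le w$ obey $\|T\psi\|\le C|t'|$ by Eq.(21), while
Eq.(2) gives $|\partial\xi_k/\partial k_\pm|\le|\epsilon_k/c_\pm|+A$. Let
$d_\pm$ be the distance from $\theta_\pm$ to $\pi/2$ modulo $\pi$. The
Hellmann-Feynman formula yields
$$
d_\pm\Big|{\partial p\over\partial\theta_\pm}\Big|
\le{C|t'|\over N_c}{\rm Tr}|F'(h_\theta)|\le{C|t'|\over w}\,\nu
\qquad{\rm for}\quad d_\pm\ge2\ell.
\eqno(31)
$$
Both $p$ and the middle expression are Lipschitz in $\theta$ uniformly in $N$,
so their sums and integrals agree as $N\to\infty$.

Let $p_1=p(\theta_+=0,\theta_-)$ and $p_2=p(\theta_+,\theta_-=0)$. Integrating
Eq.(31) outward from $\theta_+=0$, we see that the integral of $|p-p_1|$ over
$d_+\ge2\ell$ is at most $C|t'|\langle\nu\rangle/w$. The same holds for
$|p-p_2|$ over $d_-\ge2\ell$. Furthermore, $p_1=0$ for $d_-\ge2\ell$. In such
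a cell $|\epsilon_k|\ge c\ell\gg|t'|$, so exactly half of the levels lie below
$-w$ and half above $w$. Likewise $p_2=0$ for $d_+\ge2\ell$. The remaining
region, where both $d_\pm<2\ell$, has area $O(\ell^2)$. Thus
$$
\langle|p-p_1-p_2|\rangle\le C|t'|\langle\nu\rangle/w+C\ell^2.
$$
We test this against $j=c_+^2+c_-^2-1/2$. The average of $j$ over $\theta_+$
is $c_-^2$, so $\langle jp_1\rangle=O(\ell^3)$, and similarly for $p_2$. At
half-filling ${\rm Tr}\,T'\gamma=A\,{\rm Tr}\,j(\gamma-1/2)$. Averaging $j$
over a cell changes it by $O(\ell^2)$, because the cell is symmetric. Eq.(30)
then gives
$$
{|{\rm Tr}\,T'\gamma|\over AN}
\le|\langle jp\rangle|+C\langle\nu+r\rangle+C\ell^2
\le{C|t'|\over w}\Big[{{\cal N}(2w)\over N}+\langle r\rangle\Big]+C\ell^2.
$$
Since $\ell^2\ll|t'|/L$, this and Eq.(29) prove Eq.(28).

One might suspect that the levels at $\mu_F$ all belong to paramagnetic
inclusions in an insulating host. The second part of (B) rules this out, and
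we prove it now. Let $\Delta_1\ll\Delta\ll|t'|$, with $w/\Delta$ fixed, and
consider $0\le\theta_+\le\pi/4$. The potential moves each level of $h_\theta$
by at most $C\Delta$, and the free density of states is bounded in this part
of the zone. Up to $O(\Delta)$, the average of $p$ over $\theta_-$ therefore
has its free value, which is
$-(A\cos\theta_+-\mu_F/\cos\theta_+)/(2\pi)$. Whatever $\mu_F$ may be, this
varies by at least $c|t'|$ over the interval. Eqs.(29)--(31) then imply
${\rm Tr}\,\Pi P\ge cwN$, where $\Pi$ projects on the momenta with
$|c_+|\ge1/2$.

A plane wave with $|\xi_k|>2w$ has weight at most $\|B\|^2/(|\xi_k|-2w)^2$ in
the range of $P$. Removing from $\Pi$ the momenta with $|\xi_k|>\Lambda$ thus
lowers the trace by $O(N\Delta^2/\Lambda)$, which is harmless for a large
fixed $\Lambda/\Delta$. The remaining projector $\Pi'$ has on-site elements
$O(\Delta)$. Let $Z$ project on the magnetic sites, which by (A) are all but
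$o(N)$ of the sites. Then
$$
cwN\le\|\Pi'P\|_2^2\le2\|ZP\|_2^2+2\|\Pi'(1-Z)\|_2^2
=2\,{\rm Tr}\,ZP+o(N\Delta).
$$
The antiferromagnetic part of the sample is itself metallic, and (B) is
proved.

It remains to establish the insulator, for which we drop the earlier
restrictions on $\Delta$. For an arbitrary Slater determinant put
$S=1-2\gamma$, $D=T+V$, $E=\sqrt{T^2+\Delta^2}$ and $Y=DE^{-1}-S$. Then
$$
{\cal E}(\gamma)=Ne_{AF}+X+{\rm Tr}\,T'\gamma+{1\over U}\sum_xu_x^2,\qquad
X={1\over4}\|YE^{1/2}\|_2^2.
\eqno(32)
$$
To check this, use $S^2=1$ to write $4X={\rm Tr}(D^2E^{-1}-2SD+E)$. By Eq.(5),
${\rm Tr}\,D^2E^{-1}={\rm Tr}\,E+(4/U)\sum_x(|\Phi_x|^2-\Delta^2)$, and
comparison with Eq.(3) gives Eq.(32). We will show that
$|{\rm Tr}\,T'\gamma|\le0.99X$ when $\Delta\ge10|t'|$.

Let $\Theta$ be time reversal followed by multiplication by $e^{iQ\cdot x}$.
The map $O\to-\Theta O\Theta^{-1}$ is an isometric involution. It fixes $D$
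and $DE^{-1}$ and reverses $T'$. Split $S$ into its even and odd parts $S_e$
and $S_o$ under this map. They are Hermitian, they anticommute, and
$S_e^2+S_o^2=1$. With $a=\|S_o\|_2$ and $b=\|DE^{-1}-S_e\|_2$, we have
$a^2+b^2=\|Y\|_2^2\le4X/\Delta$. Since ${\rm Tr}\,T'S_e=0$,
$$
-2\,{\rm Tr}\,T'\gamma={\rm Tr}\,T'S_o(S_o^2+S_e^2)
={\rm Tr}\,T'S_o^3+{1\over2}{\rm Tr}\,[T',S_e]S_eS_o.
$$
Using $\|T'\|=A$ and $a^2+ab\le(1+\sqrt2)(a^2+b^2)/2$, we obtain
$$
|{\rm Tr}\,T'\gamma|\le{A\over2}(a^2+ab)+{aJ\over4}
\le(1+\sqrt2){A\over\Delta}X+{aJ\over4},\qquad J=\|[T',V]E^{-1}\|_2.
\eqno(33)
$$
The first term on the right is below $0.97X$, so only $aJ$ is left to
estimate.

Suppose first that $U\le U_0$, a small absolute constant. Apply the Schwarz
inequality to each momentum matrix element of the identity
$Y-Y^\dagger=[V,E^{-1}]$. This gives
$$
X\ge{1\over4}\sum_q\kappa_q|\Phi_q|^2,\qquad
\kappa_q=\Big\langle{(E_k-E_{k+q})^2\over E_kE_{k+q}(E_k+E_{k+q})}\Big\rangle
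\ge c\,d(q)^2\ln^2{1\over\Delta}.
\eqno(34)
$$
For $d(q)\ge\Delta^{1/2}$ the last bound comes from the region in Eq.(22). For
smaller $d(q)$ we may assume that $q$ is near 0 and that $|q_+|\ge|q_-|$. We
then use the region $\Delta^{1/4}\le|c_+|\le2\Delta^{1/4}$, $|c_-|\ge1/2$.
There $|E_k-E_{k+q}|\ge c\,d(q)$, which gives the stronger bound
$\kappa_q\ge c\,d(q)^2\Delta^{-1/2}$. Now $|W_{k+q}-W_k|\le C|t'|d(q)$ and
$\langle E_k^{-2}\rangle\le C\ln(1/\Delta)/\Delta$. Hence
$J^2\le Ct'^2X/[\Delta\ln(1/\Delta)]$ and $aJ\le CX/\sqrt{\ln(1/\Delta)}$. We
fix $U_0$ so that $aJ/4\le0.02X$.

For $U\ge U_0$, Eq.(5) gives $\Delta\ge cU$, while $\|D\|$ and $\|E\|$ are at
most $CU$. The anticommutator $\{T,V\}$ is the nearest neighbor part of
$D^2-E^2=DYE+EY^\dagger SE$, so $\|\{T,V\}\|_2\le CU^2\|Y\|_2$. For diagonal
neighbors $x,z$ with a common neighbor $y$ we have
$V_z-V_x=(V_z+V_y)-(V_y+V_x)$. Therefore
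$\|[T',V]\|_2\le C|t'|\,\|\{T,V\}\|_2$ and $aJ\le C|t'|X$, which again
suffices for small $|t'|$.

In both cases ${\cal E}(\gamma)\ge Ne_{AF}+0.01X$. The N\'eel state has energy
$Ne_{AF}$, so a ground state must have $Y=0$. Then $D^2=E^2$, which means that
$|\Phi_x|=\Delta$ at every site and that $\Phi$ is opposite on neighboring
sites. Since also $S=DE^{-1}$, this is the N\'eel insulator, and (C) follows.

The limits of these results should be kept in mind. They concern HF theory,
which is not known to be asymptotically exact in two dimensions. They also
require small $|t'|$, and so they do not test the Monte Carlo data at
$t'=-0.2$. Eq.(7) gives N\'eel correlations over distances exponentially large
in $1/\sqrt U$, but it allows a still slower modulation. Eq.(8) allows a gap
of order $\Delta L^{-1/3}$ or smaller, and (A) allows residual fields of size
$o(\Delta)$ below $U_{c_1}$. Finally, we have not located $U_{c_2}$ inside the
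range $\Delta_2\le\Delta\le10|t'|$, an uncertainty that affects only the
$O(1)$ terms in Eq.(9).

In summary, we have proved that in unrestricted HF theory a small diagonal
hopping is enough to place an antiferromagnetic metallic regime between the
paramagnet and the N\'eel insulator of the half-filled square lattice. Its
magnetic threshold, its magnetic volume fraction and its width have been
obtained exactly to leading order.

\end{document}
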